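\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in, top=1in, bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}{\mathsf{IP}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\leq}{\leqslant}
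\renewcommand{\geq}{\geqslant}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}\endgroup}

\title{A short proof of the structure theorem for polynomial\\ return-time sets in minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Glasscock, Koutsogiannis, Le, Moreira, Richter, and Robertson proved that a polynomial return-time set in a minimal system differs from its counterpart in the maximal infinite-step pronilfactor by a set that is not piecewise syndetic. Their proof rests on the saturation theorems of Glasner, Huang, Shao, Weiss, and Ye and of Qiu, and on the IP polynomial Szemer\'edi theorem. We give a short proof that uses none of these. It needs only the Shao--Ye description of the fibers over the pronilfactor, the Hales--Jewett theorem, and basic facts about ultrafilters. The idea is to lift one open set at a time, which leads to a statement that can be proved by color focusing. Qiu's theorem follows as a corollary.
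\end{abstract}

\blfootnote{2020 \textit{Mathematics Subject Classification.} Primary: 37B20. Secondary: 37B05, 05D10.}
\blfootnote{\textit{Key words and phrases.} Minimal systems, return-time sets, polynomial multiple recurrence, infinite-step pronilfactor, minimal idempotents, color focusing.}

\tableofcontents

\section{Introduction}

Consider a homeomorphism $T$ of a compact metric space $X$. To open sets $U_1,\ldots,U_d\subseteq X$ and a tuple of polynomials $p=(p_1,\ldots,p_d)\in\Z[t]^d$ one attaches the \emph{return-time set}
\[
R_p(U_1,\ldots,U_d):=\big\{n\in\Z:\ T^{-p_1(n)}U_1\cap\cdots\cap T^{-p_d(n)}U_d\neq\emptyset\big\}.
\]
If $(X,T)$ is minimal, the sets $U_i$ are equal and nonempty, and the polynomials vanish at $0$, then this set is infinite. That is the topological form of van der Waerden's theorem \cite{FW} and of its polynomial extension \cite{BL}. When the $U_i$ differ, the factors of $(X,T)$ can obstruct returns, and one would like to know which factors matter.

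The answer is that only the maximal $\infty$-step pronilfactor $X_\infty$ does. Continuing work of Glasner \cite{Glasner}, Glasner, Huang, Shao, Weiss, and Ye \cite{GHSWY} proved this for linear polynomials; \'Alvarez \cite{Alvarez} has since given a variant of their argument. Qiu \cite{Qiu} deduced the polynomial case from the linear one, and his result was sharpened in \cite{HSY23,YY}. These \emph{saturation theorems} imply that a return-time set is nonempty as soon as the corresponding set in $X_\infty$ is. Glasscock, Koutsogiannis, Le, Moreira, Richter, and Robertson \cite{GKLMRR} then used Qiu's theorem to show that the two sets are in fact nearly equal. The purpose of this paper is to prove their theorem directly.

\subsection{The main result}

Call $p\in\Z[t]^d$ \emph{essentially distinct} if none of the differences $p_i-p_j$, $i\neq j$, is constant, and write $W^\circ$ for the interior of a set $W$. The remaining terminology is in Section~\ref{sec_prelims}.

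\begin{maintheorem}[{\cite[Theorem A]{GKLMRR}}]
\label{thm_A}
Suppose that $(X,T)$ is a minimal invertible system and that $\pi\colon X\to X_\infty$ is the factor map onto its maximal $\infty$-step pronilfactor. If $d\in\N$, the sets $U_1,\ldots,U_d\subseteq X$ are nonempty and open, and $p\in\Z[t]^d$ is essentially distinct, then
\[
R_p\big((\pi U_1)^\circ,\ldots,(\pi U_d)^\circ\big)\setminus R_p(U_1,\ldots,U_d)
\]
is not piecewise syndetic.
\end{maintheorem}

The proof in \cite{GKLMRR} passes to almost 1--1 extensions in which $\pi$ becomes open. There it combines Qiu's theorem, the IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon \cite{BM}, and a counting lemma. Most of the difficulty lies in Qiu's theorem, whose proof is a long induction built on \cite{GHSWY} and on the recurrence of polynomial orbits in nilsystems. We know of no other proof of Theorem~\ref{thm_A}. Kousek \cite{Kousek} has recently replaced $X_\infty$ by a pronilfactor of finite step, but he uses Theorem~\ref{thm_A} to do so.

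Our proof assumes no saturation theorem and no polynomial recurrence theorem, and it takes place in $X$ itself. Apart from the Hales--Jewett theorem and textbook facts about $\beta\Z$, it quotes one result: the description of the fibers of $\pi$ due to Shao and Ye (Theorem~\ref{thm_SY}). That result is substantial, but it concerns the visits of one orbit to one open set, and the earlier proof depends on it too.

The simplification comes from the choice of the statement to be proved by induction. We start with the sets $\pi^{-1}((\pi U_i)^\circ)$ and exchange them for the sets $U_i$ \emph{one at a time}. A single exchange only requires us to find many $n$ with
\begin{equation}
\label{eqn_intro}
V\cap T^{-q_1(n)}U\cap\cdots\cap T^{-q_e(n)}U\neq\emptyset,\qquad\text{given that }\pi U\subseteq\pi V.
\end{equation}
All the sets here are equal except one. The color-focusing proof of the polynomial van der Waerden theorem can be run so that it never creates a second exceptional set, and the hypothesis $\pi U\subseteq\pi V$ survives when $U$ shrinks. The induction therefore never has to follow an orbit in $X_\infty$. It ends with linear polynomials, for which \eqref{eqn_intro} follows from the Hales--Jewett theorem. We let ``many'' mean ``most, with respect to a minimal idempotent ultrafilter,'' and then Theorem~\ref{thm_A} follows from the identity $v+u=v$ in a minimal left ideal.

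Several of the tools are borrowed. The induction scheme is Bergelson's PET \cite{Bergelson}, which was applied to related problems in \cite{HSY19,Qiu}. Color focusing goes back to van der Waerden, and we use it in the forms found in \cite{BPT,BL}. In the linear case, the idea of applying a recurrence characterization of the fibers of $\pi$ at one coordinate at a time comes from \cite{GHSWY}. Lemma~\ref{lem_row} adapts the semigroup proof of van der Waerden's theorem \cite{FK,BFHK}, as developed in \cite{Glasner,FG}. Finally, the strategy of comparing two return-time sets through an inclusion of the form $A\subseteq B-\mathcal F$, obtained by translating the polynomials, is that of \cite{GKLMRR}; the identity $v+u=v$ takes the place of their counting lemma.

\subsection{Applications}

A subset of $\Z$ is \emph{central}$^*$ if it belongs to every minimal idempotent of $\beta\Z$. Such sets are syndetic and are closed under finite intersections. On the way to Theorem~\ref{thm_A} we obtain the following local version of it.

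\begin{maintheorem}
\label{thm_B}
Under the hypotheses of Theorem~\ref{thm_A}, the set $R_p(U_1,\ldots,U_d)-a$ is central$^*$ for every $a\in R_p((\pi U_1)^\circ,\ldots,(\pi U_d)^\circ)$.
\end{maintheorem}

One could also derive this from Theorem~\ref{thm_A} and \cite{BM}. The interest of a direct proof is that Theorem~\ref{thm_B} contains Qiu's theorem, as well as its extension to several systems by Wu and Yu \cite{WY}. These become consequences of the argument (Corollary~\ref{cor_qiu}).

\subsection{Outline}

Section~\ref{sec_prelims} states everything that we quote. Section~\ref{sec_structure} contains the proof of Theorem~\ref{thm_A}, and Section~\ref{sec_applications} gives the applications. In Section~\ref{sec_further} we comment on the limits of the method.

\section{Preliminaries}
\label{sec_prelims}

\subsection{Families of subsets of \texorpdfstring{$\Z$}{Z}}

A set $S\subseteq\Z$ is \emph{thick} if it contains arbitrarily long intervals. It is \emph{syndetic} if $S-\Phi=\Z$ for some finite $\Phi\subseteq\Z$, and \emph{piecewise syndetic} if $S-\Phi$ is thick for some finite $\Phi\subseteq\Z$. A set $H\subseteq\Z$ is an \emph{$\ip_0$ set} if for every $k\in\N$ there are $h_1,\ldots,h_k\in\Z$ such that $\sum_{j\in\alpha}h_j\in H$ for all nonempty $\alpha\subseteq\{1,\ldots,k\}$.

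The Hales--Jewett theorem \cite{HJ} says the following. Given a finite alphabet $F$ and a finite number of colors, there is $k\in\N$ such that every coloring of $F^k$ has a monochromatic \emph{line}. A line is the set of words obtained by fixing the letters outside a nonempty set $\alpha\subseteq\{1,\ldots,k\}$ and writing one arbitrary letter in all the positions of $\alpha$. We need a standard consequence.

\begin{lemma}
\label{lem_HJ}
Let $S\subseteq\Z$ be piecewise syndetic, $H\subseteq\Z$ be an $\ip_0$ set, and $F\subseteq\Q$ be finite. There exist $n\in S$ and $h\in H$ such that $n+hF\subseteq S$.
\end{lemma}

\begin{proof}
We may assume that $0\in F$. Choose $N\in\N$ with $F\subseteq\Lambda:=\frac1N\Z$. As $\Z$ has finite index in $\Lambda$, there is a finite $\Phi\subseteq\Lambda$ such that $S-\Phi$ contains a translate of every finite subset of $\Lambda$. Take $k$ from the Hales--Jewett theorem for the alphabet $F$ and $|\Phi|$ colors, and take $h_1,\ldots,h_k$ whose nonempty subsums lie in $H$. For a suitable $\lambda\in\Lambda$, every word $\omega\in F^k$ can be given a color $\varphi\in\Phi$ such that $\lambda+\varphi+\sum_j\omega_jh_j\in S$. A line of color $\varphi$ with variable positions $\alpha$ yields $n=\lambda+\varphi+\sum_{j\notin\alpha}\omega_jh_j$ and $h=\sum_{j\in\alpha}h_j$, as required.
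\end{proof}

\subsection{Ultrafilters}

Let $\Gamma$ be $\Z$ or $\Z^2$, and let $\beta\Gamma$ be the compact space of ultrafilters on $\Gamma$. For $A\subseteq\Gamma$ and $v,w\in\beta\Gamma$, put $A-w:=\{a\in\Gamma:A-a\in w\}$, and define $v+w$ by
\[
A\in v+w\iff A-w\in v.
\]
This addition is associative, though not commutative, and $(A-w)-v=A-(v+w)$. An element of $\beta\Z$ is \emph{minimal} if it lies in a minimal left ideal. The following facts are in \cite[Chapters 1--4]{HS}.
\begin{enumerate}[label=(U\arabic*)]
\item\label{U_ellis} The map $v\mapsto v+w$ is continuous for each $w$, and every nonempty compact subsemigroup of $\beta\Gamma$ contains an idempotent.
\item\label{U_hom} A homomorphism $\phi$ between two of these groups extends to a continuous homomorphism of the ultrafilter semigroups, given by $A\in\phi(v)\iff\phi^{-1}A\in v$.
\item\label{U_ideal} Every minimal left ideal $L\subseteq\beta\Z$ contains an idempotent. For every idempotent $u\in L$ we have $L=\beta\Z+u$, and so $v+u=v$ for all $v\in L$.
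\item\label{U_ps} A subset of $\Z$ is piecewise syndetic if and only if it belongs to a minimal ultrafilter. Every thick set belongs to a minimal idempotent.
\end{enumerate}
In particular, a minimal ultrafilter contains no finite set. If $u$ is idempotent and $E\in u$, then the set $E^\star:=E\cap(E-u)$ satisfies $E^\star-u=E-u$. This gives the familiar observation of Galvin and Glazer:
\begin{equation}
\label{eqn_star}
E^\star\in u,\qquad\text{and}\qquad E^\star-k\in u\ \text{ for all }k\in E^\star.
\end{equation}

\subsection{Topological dynamics and pronilfactors}

A \emph{system} $(X,T)$ consists of a compact metric space and a homeomorphism of it. It is \emph{minimal} if all orbits are dense, in which case finitely many translates $T^mU$ of any nonempty open set $U$ cover $X$. For $v\in\beta\Z$, let $T^vx$ be the limit of $T^nx$ along $v$. The map $T^v$ commutes with $T$, and $T^{v+w}=T^v\circ T^w$.

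A \emph{factor map} is a continuous equivariant surjection between systems. A \emph{$k$-step pronilsystem} is an inverse limit of translations on $k$-step nilmanifolds. A minimal system $(X,T)$ has a largest factor $X_k$ of this kind, and $X_\infty$ is the inverse limit of the $X_k$. All that we use about these factors is the next theorem, which builds on the work of Host, Kra, and Maass \cite{HKM}.

\begin{theorem}[Shao--Ye \cite{SY}]
\label{thm_SY}
Let $(X,T)$ be minimal, and suppose that $x,y\in X$ have the same image in $X_k$. For every neighborhood $V$ of $y$ there are $h_1,\ldots,h_{k+1}\in\Z$ such that $T^{\sum_{j\in\alpha}h_j}x\in V$ for all nonempty $\alpha\subseteq\{1,\ldots,k+1\}$.
\end{theorem}

Indeed, such a pair $(x,y)$ is regionally proximal of order $k$ by \cite[Theorem 3.9]{SY}, and the conclusion is then the implication (1)$\Rightarrow$(3) of \cite[Theorem 3.2]{SY}. Applying the theorem for every $k$, we see that for $\pi\colon X\to X_\infty$, a point $x\in X$, and an open set $V\subseteq X$,
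\begin{equation}
\label{eqn_fiber}
\pi x\in\pi V\quad\Longrightarrow\quad\{n\in\Z:T^nx\in V\}\text{ is an $\ip_0$ set.}
\end{equation}
This form of the result appears in \cite[Proposition 8.1.5]{HSY16}.

\section{The structure theorem for return-time sets}
\label{sec_structure}

In this section $(X,T)$ is a minimal system and $\pi\colon X\to X_\infty$ is the factor map.

\subsection{Basics}

Let $\Pol$ be the group of polynomials in $\Z[t]$ that vanish at $0$. For $f\in\Z[t]$ and $a\in\Z$, define $f^{[a]}\in\Pol$ by
\[
f^{[a]}(t):=f(t+a)-f(a).
\]
If $f$ is not constant, then $f^{[a]}$ has the same leading term as $f$. If $\deg f\geq2$, then $a\mapsto f^{[a]}$ is injective, as one sees from the coefficient of $t^{\deg f-1}$. For a finite set $P\subseteq\Pol$ and open sets $U,V\subseteq X$, write
\[
G_P(V,U):=\Big\{n\in\Z:\ V\cap\bigcap_{q\in P}T^{-q(n)}U\neq\emptyset\Big\}.
\]

\subsection{Reduction to a single exchange}

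Here is the precise form of \eqref{eqn_intro}. Its proof is completed in Section~\ref{sec_focusing}.

\begin{theorem}
\label{thm_exchange}
Let $u\in\beta\Z$ be a minimal idempotent and $P\subseteq\Pol\setminus\{0\}$ be finite. If $U,V\subseteq X$ are nonempty open sets with $\pi U\subseteq\pi V$, then $G_P(V,U)\in u$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_A} using Theorem~\ref{thm_exchange}]
Put $\widetilde U_i:=\pi^{-1}((\pi U_i)^\circ)$ and
\[
A_j:=R_p(U_1,\ldots,U_j,\widetilde U_{j+1},\ldots,\widetilde U_d),\qquad 0\leq j\leq d.
\]
Since $\pi$ is surjective and equivariant, $A_0=R_p((\pi U_1)^\circ,\ldots,(\pi U_d)^\circ)$. We must show that $A_0\setminus A_d$ is not piecewise syndetic.

Let $u$ be any minimal idempotent. We claim that $A_{j-1}\subseteq A_j-u$ for $1\leq j\leq d$. Write $A_{j-1}=R_p(O_1,\ldots,O_d)$, so that $A_j$ arises by exchanging $O_j=\widetilde U_j$ for $U_j$. Given $a\in A_{j-1}$, set
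\[
U:=\bigcap_{i=1}^dT^{-p_i(a)}O_i,\qquad V:=T^{-p_j(a)}U_j,\qquad P:=\big\{(p_i-p_j)^{[a]}:i\neq j\big\}.
\]
The set $U$ is nonempty, $\pi U\subseteq T^{-p_j(a)}\pi\widetilde U_j\subseteq\pi V$, and $0\notin P$ because $p$ is essentially distinct. Hence $G_P(V,U)\in u$. Let $n\in G_P(V,U)$, choose $z\in V\cap\bigcap_{q\in P}T^{-q(n)}U$, and put $x:=T^{p_j(a)-p_j(a+n)}z$. The point
\[
T^{p_i(a+n)}x=T^{p_i(a)}\,T^{(p_i-p_j)^{[a]}(n)}z
\]
lies in $U_j$ if $i=j$ and in $O_i$ otherwise, so $a+n\in A_j$. Thus $A_j-a$ contains $G_P(V,U)$ and belongs to $u$, which proves the claim. As $(A-u)-u=A-u$ for every $A\subseteq\Z$, the $d$ inclusions combine to give
\begin{equation}
\label{eqn_inclusion}
A_0\subseteq A_d-u\qquad\text{for every minimal idempotent }u.
\end{equation}

If $A_0\setminus A_d$ were piecewise syndetic, it would belong to a minimal ultrafilter $v$ by \ref{U_ps}. By \ref{U_ideal}, there is a minimal idempotent $u$ with $v+u=v$. From $A_0\in v$ and \eqref{eqn_inclusion} we get $A_d-u\in v$, that is, $A_d\in v+u=v$. This contradicts $A_0\setminus A_d\in v$.
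\end{proof}

\subsection{Linear families}

To treat linear polynomials, we first find a single point with many multiple returns.

\begin{lemma}
\label{lem_row}
Let $u\in\beta\Z$ be a minimal idempotent, $E\in u$, $C\subseteq\Z$ be finite, and $U\subseteq X$ be nonempty and open. There is $x\in U$ for which the set
\[
S:=\{n\in E:\ T^{cn}x\in U\text{ for all }c\in C\}
\]
is piecewise syndetic.
\end{lemma}

\begin{proof}
We may assume that $0\in C$. The fixed points of the idempotent map $T^u$ form a nonempty $T$-invariant set, so there is $y\in U$ with $T^uy=y$.

Define $\psi(m,n):=n$ and $\phi_c(m,n):=m+cn$ for $c\in C$, and extend these maps to $\beta(\Z^2)$ as in \ref{U_hom}. Let $u_1,u_2\in\beta(\Z^2)$ be the images of $u$ under $m\mapsto(m,0)$ and $n\mapsto(0,n)$. Then $\phi_c(u_1)=u$, $\psi(u_1)=0$, and $\psi(u_2)=u$. The set $J:=\psi^{-1}(\{u\})$ is a nonempty compact semigroup, and $J+u_2+u_1$ is a compact left ideal of $J$. By \ref{U_ellis}, there is an idempotent $e=f+u_2+u_1$ with $f\in J$. Each $\phi_c(e)$ is an idempotent in the minimal left ideal $\beta\Z+u$, so $u+\phi_c(e)=u$ by \ref{U_ideal}. Therefore $g:=u_1+f+u_2$ satisfies
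\[
\psi(g)=u\qquad\text{and}\qquad\phi_c(g)+u=\phi_c(u_1+e)=u\quad\text{for all }c\in C.
\]
The second equation gives $T^{\phi_c(g)}y=y$. Together with the first, it shows that
\[
D:=\{(m,n)\in\Z^2:\ n\in E\text{ and }T^{m+cn}y\in U\text{ for all }c\in C\}
\]
belongs to $g=(u_1+f)+u_2$. In particular, there is a pair $(m,a)\in D-u_2$. For $x:=T^my$ we have $S=\{n:(m,n)\in D\}$, and so $S-a\in u$. By \ref{U_ps}, $S$ is piecewise syndetic. Finally, $x\in U$ because $S\neq\emptyset$ and $0\in C$.
\end{proof}

\begin{proposition}
\label{prop_linear}
Theorem~\ref{thm_exchange} holds when $P=\{ct:c\in C\}$ for a finite, possibly empty, set $C\subseteq\Z\setminus\{0\}$.
\end{proposition}

\begin{proof}
It suffices to show that $G_P(V,U)$ meets every $E\in u$. Take $x\in U$ and $S\subseteq E$ from Lemma~\ref{lem_row}. Since $\pi x\in\pi V$, the set $H:=\{h\in\Z:T^hx\in V\}$ is $\ip_0$ by \eqref{eqn_fiber}. Lemma~\ref{lem_HJ} provides $n\in S$ and $h\in H$ such that $n+h/c\in S$ for all $c\in C$. Then $T^hx\in V$, and
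\[
T^{cn}(T^hx)=T^{c(n+h/c)}x\in U\qquad\text{for all }c\in C.
\]
Hence $n\in G_P(V,U)\cap E$.
\end{proof}

\subsection{Weights of polynomial families}

The \emph{weight} of a finite set $\A\subseteq\Pol$ is the sequence $\wt(\A)=(w_1,w_2,\ldots)$, where $w_i$ counts the distinct leading coefficients of the members of $\A$ of degree $i$. Two weights are compared at the largest index at which they differ; this is a well-ordering. If $0\notin\A$ and $g\in\A$ has the least degree $i$, then subtracting $g$ from every member of $\A$ lowers $w_i$ by one and leaves $w_{i+1},w_{i+2},\ldots$ unchanged. Thus
\begin{equation}
\label{eqn_pet}
\wt(\A-g)<\wt(\A).
\end{equation}

Let $P\subseteq\Pol\setminus\{0\}$ be finite. A \emph{pivot} of $P$ is a member $r$ of maximal degree. Given a pivot $r$ and a finite set $K\subseteq\Z$, define
\begin{gather*}
\wt(P,r):=\wt\big((P\cup\{0\})-r\big),\qquad Q:=(P\cup\{0\})\setminus\{r\},\\
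P_K:=(P\setminus\{r\})\cup\big\{r+(f-r)^{[k]}:\ f\in Q,\ k\in K\big\}.
\end{gather*}
For example, if $P=\{t^2\}$, then $P_K=\{-2kt:k\in K\}$.

\begin{lemma}
\label{lem_weight}
If $P_K$ is nonempty and does not contain $0$, then it has a pivot $r'$ with $\wt(P_K,r')<\wt(P,r)$.
\end{lemma}

\begin{proof}
The set $\A:=(P_K\cup\{0\})-r$ consists of the polynomials $(f-r)^{[k]}$ with $f\in Q$ and $k\in K\cup\{0\}$. These are nonzero and have the same leading terms as the polynomials $f-r$, so $\wt(\A)=\wt(P,r)$. No member of $\A$ or of $P_K$ has degree greater than $\deg r$. Let $i$ be the least degree occurring in $\A$.

If $i<\deg r$, choose $r'\in P_K\cup\{0\}$ with $\deg(r'-r)=i$. Then $\deg r'=\deg r$, so $r'$ is a pivot of $P_K$. If $i=\deg r$, then all members of $\A$ have degree $i$, and we let $r'$ be any pivot of $P_K$. In both cases $r'-r$ has the least degree in $\A$, and \eqref{eqn_pet} gives $\wt(P_K,r')=\wt(\A-(r'-r))<\wt(\A)$.
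\end{proof}

\subsection{Proof of Theorem~\ref{thm_A}}
\label{sec_focusing}

Only Theorem~\ref{thm_exchange} remains to be proved.

\begin{proof}[Proof of Theorem~\ref{thm_exchange}]
Fix $u$, and suppose that the theorem fails. By Proposition~\ref{prop_linear}, in every counterexample $P$ contains a nonlinear polynomial. Choose a counterexample $(P,U,V)$ and a pivot $r$ of $P$ with $\wt(P,r)$ as small as possible. Then $\deg r\geq2$.

For each $f\in Q$, the equation $r+(f-r)^{[k]}=0$ has at most one solution $k$, because it forces $\deg(f-r)=\deg r\geq2$. Remove these finitely many integers from $\Z\setminus G_P(V,U)$, and call the resulting set $E$. Then $E\in u$, and $0\notin P_K$ for every finite $K\subseteq E$. By Lemma~\ref{lem_weight} and the choice of $(P,r)$, the theorem holds for each such family $P_K$, whatever the two open sets.

Put $Z_0:=V$ and $Z_f:=U$ for $f\in P$, and fix a finite set $M\subseteq\Z$ with $X=\bigcup_{m\in M}T^mU$. We will construct integers $s_l$, ``colors'' $m_l\in M$, and nonempty open sets $W_l\subseteq X$, for $l=0,1,2,\ldots$, such that
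\begin{enumerate}[label=(\alph*)]
\item\label{it_a} $W_l\subseteq T^{m_l}U$;
\item\label{it_b} $s_l-s_j\in E^\star$ for all $j<l$;
\item\label{it_c} $T^{(f-r)(s_l-s_j)}W_l\subseteq T^{m_j}Z_f$ for all $j<l$ and $f\in Q$.
\end{enumerate}
This will finish the proof. Indeed, since $M$ is finite, there are $j<l$ with $m_j=m_l=:m$. Let $n:=s_l-s_j$. By \ref{it_c} for $f\in Q$ and by \ref{it_a} for $f=r$,
\[
T^{-m-r(n)}W_l\subseteq T^{-f(n)}Z_f\qquad\text{for all }f\in P\cup\{0\}.
\]
Hence $n\in G_P(V,U)$, whereas $n\in E$ by \ref{it_b}, a contradiction.

Begin with $s_0:=0$, any $m_0\in M$, and $W_0:=T^{m_0}U$. Suppose that stages $0,\ldots,l$ are complete, and let $K:=\{s_l-s_j:j<l\}\subseteq E^\star$. By \ref{it_a}, we have $\pi W_l\subseteq\pi(T^{m_l}V)$, so the theorem for $P_K$ gives $G_{P_K}(T^{m_l}V,W_l)\in u$. In view of \eqref{eqn_star}, we can choose
\[
n\in G_{P_K}(T^{m_l}V,W_l)\cap E^\star\cap\bigcap_{k\in K}(E^\star-k).
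\]
The open set
\[
\Omega:=T^{m_l}V\cap\bigcap_{q\in P_K}T^{-q(n)}W_l
\]
is then nonempty. Put $s_{l+1}:=s_l+n$, and choose $m_{l+1}\in M$ so that
\[
W_{l+1}:=T^{r(n)}\Omega\cap T^{m_{l+1}}U
\]
is nonempty. Properties \ref{it_a} and \ref{it_b} hold at stage $l+1$ by construction. To check \ref{it_c}, let $f\in Q$ and $j\leq l$.

If $j=l$, then $s_{l+1}-s_j=n$ and $T^{(f-r)(n)}W_{l+1}\subseteq T^{f(n)}\Omega$. For $f=0$, the last set lies in $T^{m_l}V$. For $f\neq0$, we have $f\in P_K$, so it lies in $W_l\subseteq T^{m_l}U$.

If $j<l$, put $k:=s_l-s_j\in K$ and $q:=r+(f-r)^{[k]}\in P_K$. Then $s_{l+1}-s_j=k+n$ and $(f-r)(k+n)+r(n)=(f-r)(k)+q(n)$. Using \ref{it_c} at stage $l$, we obtain
\[
T^{(f-r)(k+n)}W_{l+1}\subseteq T^{(f-r)(k)}T^{q(n)}\Omega\subseteq T^{(f-r)(k)}W_l\subseteq T^{m_j}Z_f.
\]
This completes the construction, and with it the proofs of Theorems~\ref{thm_exchange} and~\ref{thm_A}.
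\end{proof}

\section{Applications}
\label{sec_applications}

\subsection{Proof of Theorem~\ref{thm_B}}

The inclusion \eqref{eqn_inclusion} says that $A_d-a\in u$ for every $a\in A_0$ and every minimal idempotent $u$. This is the assertion of Theorem~\ref{thm_B}. \qed

\subsection{Theorems of Qiu and Wu--Yu}

\begin{corollary}
\label{cor_qiu}
For each $i$ in a finite set $I$, choose a minimal system, an essentially distinct tuple of polynomials, and a corresponding tuple of nonempty open sets. Let $B^{(i)}$ be the resulting return-time set, and let $A^{(i)}$ be the return-time set of the interiors of the images of those open sets in the maximal $\infty$-step pronilfactor. If $\bigcap_{i\in I}A^{(i)}$ is nonempty, then $\bigcap_{i\in I}B^{(i)}$ is syndetic.
\end{corollary}

\begin{proof}
Let $a\in\bigcap_iA^{(i)}$. By Theorem~\ref{thm_B}, the set $\big(\bigcap_iB^{(i)}\big)-a$ belongs to every minimal idempotent. By \ref{U_ps}, its complement is not thick, so it is syndetic.
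\end{proof}

For a single system this contains \cite[Theorem B]{Qiu}, in the equivalent form given in \cite[Theorem 1.1]{GKLMRR}. For several systems it contains \cite[Theorem 1.1]{WY}, in the form recorded in the introduction of \cite{Kousek}.

\section{Further discussion and open questions}
\label{sec_further}

\subsection{The role of minimal idempotents}

The induction step in Section~\ref{sec_focusing} works for any nonprincipal idempotent. Minimality of $u$ is needed for the linear case, and it cannot be dropped there. To see this, take a nontrivial minimal system that is weakly mixing and uniformly rigid \cite{GM}. Its factor $X_\infty$ is a point, so any two nonempty open sets satisfy $\pi U\subseteq\pi V$. Take $U$ and $V$ at distance $\varepsilon>0$ from each other, and choose $n_1<n_2<\cdots$ in $\N$ with $\sum_i\sup_x\operatorname{dist}(T^{n_i}x,x)<\varepsilon$. No finite sum of distinct $n_i$ lies in $G_{\{t\}}(V,U)$, although the set of these sums belongs to a nonprincipal idempotent.

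\subsection{The role of the infinite-step pronilfactor}

The factor $X_\infty$ enters the proof only through \eqref{eqn_fiber}, and only in Proposition~\ref{prop_linear}. The dimension $k$ required there comes from the Hales--Jewett theorem and depends on the open sets, as do the linear families at which the induction ends. For this reason our argument does not bound the step in terms of $p$ alone. Kousek \cite{Kousek} obtains such a bound by combining Theorem~\ref{thm_A} with the Host--Kra seminorms.

\begin{question}
Can the finite-step version of Theorem~\ref{thm_A} in \cite{Kousek} be deduced from Theorem~\ref{thm_SY} without using invariant measures?
\end{question}

\end{document}
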